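\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{MainTheorem}{Main Theorem}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}
\def\wH{\widetilde{H}}
\def\x{\mathbf{x}}

\begin{document}

\title{A Fr\"oberg-type theorem for symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $k$, the cochordal graphs $G$ for which the symbolic power $I(G)^{(k)}$ is componentwise linear are characterized by finitely many forbidden induced subgraphs, and we bound their size explicitly. The list is empty for $k=3$, which settles the last open exponent in a conjecture of Ficarra, Moradi and R\"omer. For $k=4$ it consists of two graphs on eight vertices. We also show that a graded component of $I(G)^{(k)}$ can have regularity exceeding its degree by an amount exponential in $k$, and that this excess is bounded in terms of $k$ alone.
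\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $I(G)\subset S$ be the edge ideal of a finite simple graph $G$. Fr\"oberg's theorem \cite{Fr} describes the edge ideals with linear resolution by means of forbidden induced subgraphs: they are the edge ideals of the \textit{cochordal} graphs, those whose complement has no induced cycle of length at least four. Herzog, Hibi and Zheng \cite{HHZ} showed that the ordinary powers bring no new obstruction, because all powers of such an ideal have linear resolution. The subject of this paper is the corresponding problem for the symbolic powers $I(G)^{(k)}$.

These ideals usually have generators in several degrees, so the appropriate notion is the one of Herzog and Hibi \cite{HH}. A graded ideal $I$ is \textit{componentwise linear} if, for each $d$, the ideal $I_{\langle d\rangle}$ generated by the forms of degree $d$ in $I$ has linear resolution. Motivated by Minh's conjecture that $\reg I(G)^{(k)}=\reg I(G)^k$, Ficarra, Moradi and R\"omer \cite{FMR} proposed the following

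\begin{Conjecture}
If $G$ is cochordal, then $I(G)^{(k)}$ is componentwise linear for every $k\ge1$.
\end{Conjecture}

They proved it for $k=2$, and for all $k$ in three families of graphs, which include the complements of block graphs and of proper interval graphs. Minh's conjecture has since been proved, for cochordal graphs by Ahmed and Namiq \cite{AN} and for all graphs in \cite{CRS,CH,DM}. Componentwise linearity has turned out to be more delicate. Although $\reg I(G)^{(k)}=2k$ for every cochordal graph with an edge, Ahmed and Namiq \cite[Proposition 6.4]{AN} showed that for $k\ge4$ the complement of the $k$-sun is a counterexample to the conjecture above. This leaves open the exponent $k=3$, as well as the question behind the conjecture: for which cochordal graphs is $I(G)^{(k)}$ componentwise linear?

We show that this question has a finite answer for every exponent.

\begin{MainTheorem}
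Fix the field $K$. For every $k\ge1$ there is a finite set $\mathcal F_k$ of graphs, each with at most $(10k)^{96k}$ vertices, such that the following are equivalent for a cochordal graph $G$:
\begin{enumerate}
\item[(a)] $I(G)^{(k)}$ is componentwise linear,
\item[(b)] no induced subgraph of $G$ is isomorphic to a member of $\mathcal F_k$.
\end{enumerate}
For $k\le3$ the set $\mathcal F_k$ is empty, and $\mathcal F_4$ consists of the complements of the two $4$-suns.
\end{MainTheorem}

Fr\"oberg's own list is infinite, and the first nonlinear syzygy of an edge ideal can occur arbitrarily late in its resolution. The theorem says that this cannot happen again for a fixed symbolic power once $I(G)$ has linear resolution. In particular, for fixed $k$, condition (a) can be tested in polynomial time. Notice that the cochordal graphs are not well-quasi-ordered by the induced subgraph relation, as the complements of the suns show, so finiteness is not automatic.

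In Section \ref{sec1} we interpret the graded components of $I(G)^{(k)}$ in terms of colorings of the complement of $G$, and we measure how far they can be from having linear resolution. By Corollary \ref{Cor:excess}, the largest value of $\reg I(G)^{(k)}_{\langle d\rangle}-d$ over all cochordal graphs and all $d$ is finite, but it grows at least exponentially with $k$.

Section \ref{sec2} contains the proof of the finiteness statement (Theorem \ref{Thm:finite} and Corollary \ref{Cor:finite}). We show that a minimal obstruction has few dominated vertices, and, by a degeneration in the exterior algebra, that it cannot be cut into many consecutive pieces. Together these two facts bound the size of its clique tree.

The exponents three and four are treated in Section \ref{sec3}. There we prove the stronger property of having componentwise linear quotients, by a reduction to intersections of at most four Veronese ideals. We do not determine $\mathcal F_k$ explicitly for $k\ge5$, and we do not expect the bound $(10k)^{96k}$ to be close to optimal.

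\section{The regularity of the graded components of symbolic powers}\label{sec1}

In this section we fix the notation and bound the regularity of the graded components of $I(G)^{(k)}$ independently of the cochordal graph $G$.

Throughout, $G$ is a graph on $V=\{1,\dots,n\}$ and $H$ is its complement. The induced subgraph of $H$ on $U\subseteq V$ is $H[U]$, and $N(v)$ and $N[v]$ are the open and the closed neighborhood of $v$ in $H$. We write $u\sim v$ if $u\in N[v]$. A vertex is \textit{simplicial} if its neighborhood is a clique. By Dirac's theorem \cite{Dirac}, a chordal graph which is not complete has two non-adjacent simplicial vertices. Hence a chordal graph has a \textit{perfect elimination order}, that is, an order in which the later neighbors of each vertex form a clique.

For $U\subseteq V$ and $a\in\mathbb N^n$, we set $P_U=(x_v:v\in U)$, $\x_U=\prod_{v\in U}x_v$, $a(U)=\sum_{v\in U}a_v$ and $|a|=a(V)$. The minimal primes of $I(G)$ correspond to the maximal cliques of $H$. Therefore
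\begin{equation}\label{eq:symb}
\x^a\in I(G)^{(k)}\quad\Longleftrightarrow\quad a(V\setminus Q)\ge k\ \text{ for all cliques $Q$ of $H$}.
\end{equation}
Thus $I(G)^{(k)}_{\langle d\rangle}=0$ for $d\le k$, while for $d>k$ this component is the ideal
$$
L_{j,d}(H)=(\x^a:\ |a|=d,\ a(Q)\le j\text{ for all cliques $Q$ of $H$})
$$
with $j=d-k$. We always assume $1\le j<d$. Suppose that $H$ is chordal. Then $x_{v_1}\cdots x_{v_d}\in L_{j,d}(H)$ if and only if the sequence $v_1,\dots,v_d$ has a \textit{proper $j$-coloring}, meaning that positions $p\ne q$ with $v_p\sim v_q$ receive different colors. Indeed, one can color greedily in the reverse of a perfect elimination order.

Let $L$ be a monomial ideal and let $0\ne b\in\mathbb N^n$ have support $U$. By \cite[Theorems 1.34 and 5.6]{MS},
\begin{equation}\label{eq:hochster}
\beta_{p,b}(L)=\dim_K\wH_{|U|-p-2}\big(\{F\subseteq U:\ \x^b\x_F/\x_U\notin L\}\big).
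\end{equation}
Here and below, homology has coefficients in $K$. In particular, $\beta_{p,b}(L)$ depends only on the generators of $L$ which divide $\x^b$. Hence the ideal generated by those generators of $L$ which divide a given monomial has regularity at most $\reg L$. We call it a \textit{restriction} of $L$. It follows that componentwise linearity of $I(G)^{(k)}$ is inherited by induced subgraphs.

Finally, let $G$ be cochordal with at least one edge. Then $I(G)^{(k)}$ is generated in degrees at most $2k$ by \cite[Theorem 1.1]{FMR}. So its components of higher degree are truncations of the component of degree $2k$, and
\begin{equation}\label{eq:trunc}
\reg I(G)^{(k)}_{\langle d\rangle}=\max\big\{d,\ \reg I(G)^{(k)}_{\langle 2k\rangle}\big\}\qquad\text{for all }d\ge2k.
\end{equation}

\begin{Theorem}\label{Thm:bounded}
Let $H$ be a chordal graph. Then $\reg L_{j,d}(H)\le d^{2d}$.
\end{Theorem}

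\begin{proof}
We may assume that $1<\dots<n$ is a perfect elimination order. Set $L=L_{j,d}(H)$ and $S_v=K[x_v,\dots,x_n]$. Call a sequence of vertices $v_1\le\dots\le v_m$ \textit{essential} if for each $i$ there is a monomial $u_i\in S_{v_i}$ with
$$
x_{v_1}\cdots x_{v_i}u_i\in L\quad\text{and}\quad x_{v_1}\cdots x_{v_{i-1}}u_i\notin L.
$$
We claim that an essential sequence has length $m\le M$, where $M=d^{2d}-1$.

Define a forest on the positions $1,\dots,m$ by letting the parent of $p$ be the least $q>p$ with $v_q\sim v_p$, if there is one. Say that $p$ is \textit{below} $q$ if $q=p$ or $q$ is an ancestor of $p$. Repeated use of the definition of a perfect elimination order gives:
\begin{enumerate}
\item[(i)] if $p$ is below $q$, and $z\ge v_q$ is a vertex with $z\sim v_p$, then $z\sim v_q$,
\item[(ii)] if $p<q$ and $v_p\sim v_q$, then $p$ is below $q$.
\end{enumerate}
By (ii), the vertices at the leaves of the forest are distinct and pairwise non-adjacent. So any $d$ of them give a generator of $L$, after which the sequence cannot continue. Hence there are at most $d$ leaves.

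Fix $i$, and choose a generator of $L$ dividing $x_{v_1}\cdots x_{v_i}u_i$. It has the form $x_{v_{t_1}}\cdots x_{v_{t_h}}u'$, where $t_1<\dots<t_h=i$ and $u'$ divides $u_i$. Choose a proper $j$-coloring of it, let $c_g$ be the color of $t_g$, and let $\lambda_g$ be a leaf below $t_g$. We show that $i$ can be recovered from the list $(c_1,\lambda_1),\dots,(c_h,\lambda_h)$.

Put $\varphi_0=0$. Let $\varphi_g$ be the least position $q>\varphi_{g-1}$ such that $\lambda_g$ is below $q$ and $v_q\not\sim v_{\varphi_f}$ for all $f<g$ with $c_f=c_g$. Then $\varphi_g$ exists and is below $t_g$. Indeed, if this is true for all $f<g$, then $t_g$ is a candidate for $\varphi_g$ by (i). So $\varphi_g\le t_g$, and $\lambda_g$ is below both positions. By construction and by (i), the same colors give a proper coloring of $x_{v_{\varphi_1}}\cdots x_{v_{\varphi_h}}u'$. This monomial therefore lies in $L$, and the choice of $u_i$ forces $\varphi_h=i$. Counting the possible lists, we obtain
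$$
m\le\sum_{h=1}^d(dj)^h\le(dj+1)^d-1\le M,
$$
as claimed.

For an essential sequence $w=(v_1,\dots,v_m)$, possibly empty, and for $v_m\le v\le n+1$, set $J(w,v)=(L:x_{v_1}\cdots x_{v_m})\cap S_v$. We prove that $\reg S_v/J(w,v)\le M-m$ by descending induction on $m+v$. This is clear for $v=n+1$. Let $v\le n$ and $J=J(w,v)$, and note that $S_v/(J,x_v)=S_{v+1}/J(w,v+1)$. If $J:x_v=J$, then $S_v/J$ has the same regularity as this ring. Otherwise $w'=(v_1,\dots,v_m,v)$ is essential and $J:x_v=J(w',v)$, so the assertion follows from
$$
\reg S_v/J\le\max\{\reg S_v/(J:x_v)+1,\ \reg S_v/(J,x_v)\}.
$$
The empty sequence and $v=1$ give $\reg S/L\le M$.
\end{proof}

The next example shows that no polynomial bound is possible.

\begin{Example}\label{Ex:exp}
\rm Let $k\ge2$ and $\ell=\lfloor k/2\rfloor$. Let $H$ consist of a clique with vertices $y_A$, one for each $\ell$-subset $A$ of $\{1,\dots,2\ell\}$, and of pairwise non-adjacent vertices $z_1,\dots,z_k$. We join $z_r$ to $y_A$ if $r\le2\ell$ and $r\notin A$. This graph is chordal. We use the names of the vertices also for the variables. A squarefree generator of $L_{2,k+2}(H)$ involves at most two of the $y_A$. So it is of the form $z_1\cdots z_ky_Ay_{A'}$, and it contains no triangle precisely when $A'$ is the complement of $A$. Hence $L_{2,k+2}(H)$ has a restriction which is $z_1\cdots z_k$ times a complete intersection of $\frac12\binom{2\ell}{\ell}$ quadrics, and
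$$
\reg I(G)^{(k)}_{\langle k+2\rangle}\ge k+1+\frac12\binom{2\ell}{\ell}.
$$
\end{Example}

Combining Theorem \ref{Thm:bounded}, equation (\ref{eq:trunc}) and Example \ref{Ex:exp}, we obtain

\begin{Corollary}\label{Cor:excess}
Let $k\ge2$ and $\ell=\lfloor k/2\rfloor$. Let $\varepsilon(k)$ be the supremum of $\reg I(G)^{(k)}_{\langle d\rangle}-d$ over all cochordal graphs $G$ and all $d$. Then
$$
\frac12\binom{2\ell}{\ell}-1\le\varepsilon(k)\le(2k)^{4k}.
$$
\end{Corollary}

\section{Forbidden subgraphs for componentwise linear symbolic powers}\label{sec2}

A bound on the regularity does not say where the first nonlinear syzygy occurs. For instance, the edge ideals of the complements of all cycles of length at least four have regularity three. The aim of this section is to bound the multidegree of the first nonlinear syzygy of $L_{j,d}(H)$.

Fix $1\le j<d$. A set of $d$ vertices of $H$ is \textit{admissible} if it contains no clique of size $j+1$. Let $\Delta(H)$ be the simplicial complex of all subsets of $V$ which contain no admissible set. Its restriction $\Delta(H)|_U$ to $U\subseteq V$ is $\Delta(H[U])$. We say that $H$ is \textit{bad} if $\wH_i(\Delta(H))\neq0$ for some $i\ge d-1$. It is \textit{critical} if it is bad and none of its proper induced subgraphs is bad. A bad graph contains an admissible set, since otherwise $\Delta(H)$ is a simplex.

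We begin with a standard splitting argument, in the spirit of the near-cones of \cite{BK} and the folds of \cite{En}. For $A\subseteq V$ we set $\lk_\Delta A=\{F\subseteq V\setminus A:F\cup A\in\Delta\}$, which is void if $A\notin\Delta$.

\begin{Lemma}\label{Lem:split}
Let $\Delta$ be a simplicial complex on $V=U\sqcup D$. Suppose that for each $v\in D$ there is $u\in U$ such that $F\cup\{u\}\in\Delta$ for all $F\in\lk_\Delta\{v\}$. Then
$$
\wH_i(\Delta)\cong\bigoplus_{A\subseteq D}\wH_{i-|A|}\big((\lk_\Delta A)|_U\big)\qquad\text{for all }i.
$$
The hypothesis holds for $\Delta=\Delta(H)$ if for each $v\in D$ there is $u\in U$ with $N[v]\subseteq N[u]$.
\end{Lemma}

\begin{proof}
Let $v\in D$ and $\Delta'=\Delta|_{V\setminus\{v\}}$. If $\lk_\Delta\{v\}$ is not void, its inclusion in $\Delta'$ factors through a cone with apex $u$. So the inclusion is zero on reduced homology, and the long exact sequence of the pair $(\Delta,\Delta')$ gives
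$$
\wH_i(\Delta)\cong\wH_i(\Delta')\oplus\wH_{i-1}(\lk_\Delta\{v\}).
$$
Both complexes on the right satisfy the hypothesis with $D\setminus\{v\}$ in place of $D$, and the formula follows by induction. For the last statement, observe that an admissible set which contains $u$ but not $v$ remains admissible when $u$ is replaced by $v$.
\end{proof}

A vertex $v$ is called \textit{dominated} if $N[v]\subseteq N[u]$ for some $u\ne v$.

\begin{Lemma}\label{Lem:dominated}
A critical graph has at most $4d$ dominated vertices.
\end{Lemma}

\begin{proof}
Let $H$ be critical, set $\Delta=\Delta(H)$, and choose $i\ge d-1$ with $\wH_i(\Delta)\ne0$. If $T$ is an admissible set, then $\Delta$ is the union of the $d$ complexes $\Delta|_{V\setminus\{v\}}$ with $v\in T$. These complexes and their intersections have no homology in degrees $\ge d-1$. By the Mayer--Vietoris sequence and induction, a union of $m$ complexes with this property has no homology in degrees $\ge d-2+m$. Hence $i\le2d-3$.

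For each closed neighborhood which is maximal under inclusion, choose one vertex having this neighborhood. Let $U$ be the set of the chosen vertices and $D=V\setminus U$. Lemma \ref{Lem:split} applies to $H[U\cup D']$ for every $D'\subseteq D$. Since this graph is not bad for $D'\ne D$, the summands of $\wH_i(\Delta)$ with $A\ne D$ vanish. So the summand with $A=D$ is nonzero, which gives $|D|\le i+1\le2d-2$. A dominated vertex in $U$ has the same closed neighborhood as some vertex of $D$. Thus there are at most $2|D|$ dominated vertices.
\end{proof}

The following lemma is the key step. Its proof uses an ideal in the exterior algebra which is modeled on the Orlik--Solomon ideal \cite{OS}, with the $(j+1)$-cliques in the role of the circuits.

\begin{Lemma}\label{Lem:blocks}
Suppose that $V$ is the disjoint union of non-empty sets $V_0,\dots,V_{2d-2}$ such that
\begin{enumerate}
\item[(a)] every maximal clique of $H$ is contained in $V_{h-1}\cup V_h$ for some $h$,
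\item[(b)] for each $h\ge1$, the sets $Q\cap V_{h-1}$, where $Q$ runs over the maximal cliques meeting $V_h$, are totally ordered by inclusion.
\end{enumerate}
Then $H$ is not critical.
\end{Lemma}

\begin{proof}
Suppose that $H$ is critical, and set $\Delta=\Delta(H)$. Consider functors $U\mapsto M(U)$ from the subsets of $V$, ordered by inclusion, to vector spaces or to bounded complexes of vector spaces. Such a functor is a commutative cube, and we call it \textit{negligible} if its total complex $\Tot M$ is exact. We will use three elementary facts.
\begin{enumerate}
\item[(i)] If two terms of a short exact sequence of functors are negligible, so is the third.
\item[(ii)] If there is $v\in V$ such that $M(U)\to M(U\cup\{v\})$ is an isomorphism for all $U$, then $M$ is negligible.
\item[(iii)] If $M$ is negligible and $M(U)$ is exact for all $U\ne V$, then $M(V)$ is exact.
\end{enumerate}

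Let $E(U)$ be the exterior algebra of the vector space $K^U$ with basis $e_v$, $v\in U$. Let $\partial$ be its differential with $\partial e_v=1$, and write $e_F$ for the product of the $e_v$ with $v\in F$. Let $C_q(U)$ be the span of the $e_F$ with $F\in\Delta|_U$ and $|F|=q$. As $V\notin\Delta$, the functor $C_q$ is a direct sum of functors as in (ii), so it is negligible. Let $Z(U)$ be the kernel of $\partial$ on $C_d(U)$. The homology of the complex
$$
\cdots\longrightarrow C_{d+2}(U)\longrightarrow C_{d+1}(U)\longrightarrow Z(U)\longrightarrow0
$$
is $\bigoplus_{i\ge d-1}\wH_i(\Delta|_U)$. So this complex is exact for $U\ne V$ but not for $U=V$. By (i) and (iii), we reach a contradiction once we show that $Z$ is negligible.

Let $\mathfrak n(U)$ and $\mathfrak a(U)$ be the ideals of $E(U)$ generated, respectively, by the elements $e_F$ and by the elements $\partial e_F$, where $F\subseteq U$ is a $(j+1)$-clique. Since $e_F=e_v\partial e_F$ for $v\in F$, the Leibniz rule gives $\mathfrak a=\mathfrak n+\partial\mathfrak n$. Set $B_q=\partial\mathfrak n_{q+1}=\partial\mathfrak a_{q+1}$. The complex $(\mathfrak a(U),\partial)$ is exact, because $\mathfrak a(\emptyset)=0$ and a cycle $z$ equals $\partial(e_vz)$ for any $v\in U$. Moreover, $C_d=\mathfrak n_d$. We obtain exact sequences of functors
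$$
0\to Z\to C_d\to B_{d-1}\to0,\qquad 0\to B_q\to\mathfrak a_q\to B_{q-1}\to0,
$$
with $B_{-1}=0$. Hence it is enough to prove that $\mathfrak a_q$ is negligible for $q\le d-1$.

For $A\subseteq V$, let $W(A)$ be the span of the differences $e_u-e_v$ with $u,v\in A$. If $F=\{f_0,\dots,f_j\}$, then $\partial e_F=\pm(e_{f_1}-e_{f_0})\cdots(e_{f_j}-e_{f_0})$. So $\mathfrak a(U)$ is generated by the spaces $\bigwedge^jW(Q\cap U)$, where $Q$ runs over the maximal cliques of $H$. Put $V_{-1}=\emptyset$ and
$$
W'(A)=\bigoplus_{h}W_h(A),\qquad
W_h(A)=\begin{cases}K^{A\cap V_h}&\text{if }A\cap V_{h-1}\ne\emptyset,\\ W(A\cap V_h)&\text{otherwise.}\end{cases}
$$
Let $\mathfrak a'(U)\subseteq E(U)$ be the ideal generated by the spaces $\bigwedge^jW'(Q\cap U)$. It is homogeneous for the $\mathbb N^{2d-1}$-grading which counts the factors from each $V_h$.

Give $e_v$ the weight $h$ if $v\in V_h$. We claim that the forms of highest weight of the elements of $\mathfrak a(U)$ span $\mathfrak a'(U)$. Fix $U$, and suppose that some $Q\cap U$ meets both $V_{h-1}$ and $V_h$. By (b), there is a vertex $p_h\in V_{h-1}$ lying in all such sets $Q\cap U$. In this case put $\psi(e_v)=e_v-e_{p_h}$ for all $v\in U\cap V_h$. For the other indices $h$, put $\psi(e_v)=e_v$ for $v\in U\cap V_h$. This defines an algebra automorphism $\psi$ of $E(U)$, which changes each monomial only by terms of lower weight, and which fixes $W(U\cap V_h)$ pointwise for every $h$. Let $A=Q\cap U$. If $A$ is contained in one $V_h$, then $\psi(W'(A))=W(A)$. Otherwise, by (a), $A$ meets exactly two sets $V_{h-1}$ and $V_h$. Then $p_h\in A$, and again
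$$
\psi(W'(A))=W(A\cap V_{h-1})+\langle e_v-e_{p_h}:v\in A\cap V_h\rangle=W(A).
$$
Thus $\mathfrak a(U)=\psi(\mathfrak a'(U))$, and the claim follows.

The automorphism $\psi$ depends on $U$, but the filtration by weight does not. So the claim shows that the functor $\mathfrak a_q$ has a finite filtration whose associated graded functor is $\mathfrak a'_q$. The latter is the direct sum of its multigraded components $\mathfrak a'_\mu$ with $|\mu|=q$. Let $X=\{h:\mu_h\neq0\}$. The space $\mathfrak a'(U)_\mu$ is spanned by products of elements of the spaces $\bigwedge^j\big(\bigoplus_{h\in X}W_h(Q\cap U)\big)$ with monomials in the $e_v$, $v\in U\cap\bigcup_{h\in X}V_h$. Hence it depends only on the sets $U\cap V_h$ and $U\cap V_{h-1}$ with $h\in X$. These involve at most $2q\le2d-2$ of the $2d-1$ sets $V_h$. Any vertex of a remaining set satisfies (ii) for $\mathfrak a'_\mu$. Therefore $\mathfrak a_q$ is negligible, as desired.
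\end{proof}

Chordality enters through clique trees \cite{BP,Ga}. If $H$ is chordal, connected or not, its maximal cliques are the nodes of a tree in which, for each vertex $v$, the cliques containing $v$ form a subtree $T_v$. Notice that $T_v\subseteq T_u$ implies $N[v]\subseteq N[u]$.

\begin{Proposition}\label{Prop:size}
A critical chordal graph has at most $(5d)^{48d}$ vertices.
\end{Proposition}

\begin{proof}
Let $H$ be such a graph, and choose a root in a clique tree of $H$. The \textit{top} of a subtree is its node closest to the root, and the top of a vertex $v$ is the top of $T_v$. Every node is the top of some vertex, since it is not contained in its parent. Let $s(Q)$ be the number of subtrees with top $Q$. Then
\begin{equation}\label{eq:s}
s(Q)=\prod_{Q'\text{ child of }Q}(1+s(Q')).
\end{equation}

By Lemma \ref{Lem:blocks}, $H$ has at most $2d-2$ connected components. A vertex whose top has no children lies in only one maximal clique, so it is isolated or dominated. By Lemma \ref{Lem:dominated}, at most $6d$ nodes have no children, and so fewer than $6d$ nodes have more than one child. Hence the nodes can be partitioned into at most $12d$ paths $Q_1,\dots,Q_N$, where $Q_i$ is the only child of $Q_{i+1}$ for $i<N$, and the number of children of $Q_1$ is not one. Fix such a path, and set
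$$
s=s(Q_1),\qquad r=4d+s,\qquad w=2r+1.
$$

First we show that no vertex lies in $w$ consecutive nodes of the path. For each $i$ choose a vertex $v_i$ with top $Q_i$. Call $i$ \textit{good} if $v_i$ is not dominated and $v_i\notin Q_1$. Suppose that $i<i'$, that $v_i,v_{i'}\in Q_1$, and that $T_{v_i}$ and $T_{v_{i'}}$ contain the same descendants of $Q_1$. Then $T_{v_i}\subseteq T_{v_{i'}}$, so $v_i$ is dominated. Thus $Q_1$ contains at most $s$ of the non-dominated $v_i$, and all but at most $r$ indices are good. For a good $i$ we have $T_{v_i}=\{Q_{l_i},\dots,Q_i\}$ for some $l_i$. None of these subtrees contains another, so $l_i$ is strictly increasing on the good indices. Therefore $l_i\ge i-r$. Now consider $w$ consecutive nodes $Q_a,\dots,Q_{a+2r}$. Some $i$ with $a+r\le i\le a+2r$ is good, and then $T_{v_i}$ is a proper subset of these nodes. A vertex lying in all of them would dominate $v_i$, which is impossible.

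Next we show that $N<(2d-1)w$. Suppose otherwise, and put $R_h=Q_{N-hw}$ for $1\le h\le2d-2$. Note that $N-hw\ge w$. Let the \textit{level} of a node be the number of indices $h$ for which it is $R_h$ or a descendant of $R_h$. Let $V_h$ be the set of vertices whose top has level $h$. The sets $V_0,\dots,V_{2d-2}$ are non-empty and partition $V$. Let $Q$ be a node of level $h$ and $v\in Q\setminus V_h$. The path from $Q$ to the top of $v$ lies in $T_v$ and passes through $R_h$. By the previous paragraph, it contains neither $Q_1$ nor, if $h\ge2$, the node $R_{h-1}$. So $v\in V_{h-1}$, and $Q$ is one of the $Q_i$. This proves condition (a) of Lemma \ref{Lem:blocks}. It also shows that a maximal clique meeting both $V_{h-1}$ and $V_h$ is a node $Q_i$ of level $h$. For two such nodes with $i<i'$ we have $Q_i\cap V_{h-1}\subseteq Q_{i'}$. So condition (b) holds too, a contradiction.

Since $d\ge2$, it follows that $N\le2d(8d+2s+1)\le19d^2s$. By (\ref{eq:s}),
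$$
1+s(Q_N)=s+N\le20d^2s(Q_1).
$$
The children of $Q_1$ are last nodes of other paths in the partition. So (\ref{eq:s}) and induction give $s(Q_{\rm root})\le(20d^2)^{12d}$. There are at most $s(Q_{\rm root})$ nodes, and each is the top of at most $s(Q_{\rm root})$ subtrees. Distinct non-dominated vertices have distinct subtrees. We conclude that
$$
|V|\le4d+(20d^2)^{24d}\le(5d)^{48d}.
$$
\end{proof}

We can now return to Betti numbers.

\begin{Theorem}\label{Thm:finite}
Let $G$ be a cochordal graph, and suppose that $L=I(G)^{(k)}_{\langle d\rangle}$ does not have linear resolution. Then $\beta_{p,c}(L)\neq0$ for some $p$ and some $c\in\mathbb N^n$ with
$$
p+d<|c|\le(5d)^{48d}.
$$
\end{Theorem}

\begin{proof}
We have $L=L_{j,d}(H)$ with $j=d-k\ge1$. For $0\ne b\in\mathbb N^n$, let $H^b$ be the graph which has $b_v$ copies of each vertex $v$, a copy of $u$ being adjacent to a different copy of $v$ if and only if $u\sim v$. This graph is chordal, and its non-empty induced subgraphs are the graphs $H^{b'}$ with $0\ne b'\le b$. A set with $a_v$ copies of each $v$ is a face of $\Delta(H^b)$ if and only if $\x^a\notin L$.

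Let $U$ consist of one copy of each vertex in the support of $b$, and let $D$ be the set of the other copies. Copies of the same vertex have the same closed neighborhood, so Lemma \ref{Lem:split} applies. For $A\subseteq D$, let $c_A\le b$ count the copies of each vertex in $U\cup A$. Then $(\lk_{\Delta(H^b)}A)|_U$ is the complex in (\ref{eq:hochster}) for the multidegree $c_A$. Since $|c_A|=|U|+|A|$, we get
\begin{equation}\label{eq:blowup}
\dim_K\wH_i(\Delta(H^b))=\sum_{A\subseteq D}\beta_{|c_A|-i-2,\,c_A}(L).
\end{equation}

By assumption, $\beta_{p,b}(L)\ne0$ for some $p$ and $b$ with $|b|-p>d$. The term $A=D$ in (\ref{eq:blowup}) shows that $H^b$ is bad. So it has a critical induced subgraph $H^{b'}$, and $|b'|\le(5d)^{48d}$ by Proposition \ref{Prop:size}. Applying (\ref{eq:blowup}) to $b'$, we find $c\le b'$ and $i\ge d-1$ with $\beta_{|c|-i-2,c}(L)\ne0$.
\end{proof}

Let $\mathcal F_k$ be the set of cochordal graphs $F$, up to isomorphism, such that $I(F)^{(k)}$ is not componentwise linear, while $I(F')^{(k)}$ is componentwise linear for all proper induced subgraphs $F'$ of $F$.

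\begin{Corollary}\label{Cor:finite}
Every member of $\mathcal F_k$ has at most $(10k)^{96k}$ vertices, so $\mathcal F_k$ is finite. For a cochordal graph $G$, the ideal $I(G)^{(k)}$ is componentwise linear if and only if $G$ has no induced subgraph in $\mathcal F_k$. For fixed $k$ and $K$, this can be decided in time polynomial in $n$.
\end{Corollary}

\begin{proof}
Let $F\in\mathcal F_k$. By (\ref{eq:trunc}), some component of $I(F)^{(k)}$ of degree $d\le2k$ does not have linear resolution. Choose $c$ as in Theorem \ref{Thm:finite}. By (\ref{eq:hochster}), the same nonlinear Betti number occurs for the subgraph induced on the support of $c$. So this subgraph is $F$, and it has at most $|c|\le(10k)^{96k}$ vertices. The second assertion holds because the property is inherited by induced subgraphs, and the third follows from the first two.
\end{proof}

\section{The third and the fourth symbolic power of edge ideals}\label{sec3}

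In this section we determine $\mathcal F_k$ for $k\le4$. An \textit{$m$-sun} is a chordal graph on vertices $y_1,\dots,y_m,z_1,\dots,z_m$ in which $y_i$ is adjacent to $y_{i+1}$ and $N(z_i)=\{y_i,y_{i+1}\}$ for all $i$, with indices taken modulo $m$. There are two $4$-suns, according to whether the cycle $y_1y_2y_3y_4$ has one chord or two.

A monomial ideal $J$ has \textit{componentwise linear quotients} if, for each $d$, its monomials of degree $d$ can be listed so that the following holds: whenever $u'$ precedes $u$, there is a monomial $u''$ preceding $u$ such that $u''/\gcd(u'',u)$ is a variable dividing $u'/\gcd(u',u)$. Such an ideal is componentwise linear.

We will work with intersections of Veronese ideals
$$
J=\bigcap_{i=1}^mP_{C_i}^{k_i}\subseteq K[x_v:v\in U],
$$
where $C_i\subseteq U$ and $k_i\in\mathbb Z$. Here $P_\emptyset=0$, and a power with exponent $\le0$ is the whole ring. For $v\in U$ and $t\ge0$, the \textit{slice} $J_t$ is the ideal generated by the monomials $u$ in the other variables with $x_v^tu\in J$. It is an intersection of the same kind, with the sets $C_i\setminus\{v\}$, and with $k_i$ lowered by $t$ whenever $v\in C_i$.

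The first lemma uses an exchange argument of the kind found in \cite{MM} and \cite[Theorem 2.3]{FMR}.

\begin{Lemma}\label{Lem:slice}
Let $v\in U$, and suppose that any two of the sets $C_i$ not containing $v$ are nested or disjoint. If all slices $J_t$ have componentwise linear quotients, then so does $J$.
\end{Lemma}

\begin{proof}
List the monomials of degree $d$ in $J$ by decreasing exponent of $x_v$, and use the order of the slice for equal exponents. It is enough to consider $\x^a,\x^b\in J$ of degree $d$ with $b_v>a_v$, and to find $z\neq v$ with $a_z>0$ and $x_v\x^a/x_z\in J$. Let $C$ be the union of the sets $C_i$ with $v\notin C_i$ and $a(C_i)=k_i$. The maximal ones among these sets partition $C$. Hence
$$
a(C)\le b(C)\le d-b_v<d-a_v.
$$
So there is $z\notin C\cup\{v\}$ with $a_z>0$, and any such $z$ has the required property.
\end{proof}

Part (a) of the next lemma includes the intersections of three Veronese ideals, whose componentwise linearity is due to Francisco and Van Tuyl \cite{FVT}. The \textit{type} of $v\in U$ is the set $\{i:v\in C_i\}$.

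\begin{Lemma}\label{Lem:four}
The ideal $J=\bigcap_{i=1}^4P_{C_i}^{k_i}$ has componentwise linear quotients in each of the following cases:
\begin{enumerate}
\item[(a)] one of the four sets is contained in another,
\item[(b)] all $k_i\le1$, and there are no four elements of $U$ whose types are the edges of a $4$-cycle on $\{1,2,3,4\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both conditions pass to slices, so we use induction on $|U|$. The case $U=\emptyset$ is trivial.

(a) Say $C_4\subseteq C_1$. If $C_2\cap C_3\ne\emptyset$, choose $v$ in this intersection. Otherwise choose $v$ in the smallest non-empty set among $C_4\subseteq C_1\subseteq U$. In both cases Lemma \ref{Lem:slice} applies.

(b) By (a), we may assume that all $k_i=1$. Lemma \ref{Lem:slice} applies if some type has at least three elements, or if all types have at most one element. It also applies if some type has two elements and the other two sets $C_i$ are disjoint. In the remaining case, all types have at most two elements, and those with two elements form a non-empty family closed under complements. Two complementary pairs would form a $4$-cycle. So we may assume that this family consists of $\{1,2\}$ and $\{3,4\}$.

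Let $v$ have type $\{1,2\}$. Then $J:x_v=P_{C_3}\cap P_{C_4}$ has componentwise linear quotients by (a), and $J_0$ has them by induction. In each degree, list first the multiples of $x_v$ and then the monomials of $J_0$, using these two orders. A monomial $u\in J_0$ is divisible by some $x_z$ with $z\in C_1$. The type of $z$ is contained in $\{1,2\}$, so $x_vu/x_z\in J$. Hence the list has the required property.
\end{proof}

\begin{Theorem}\label{Thm:34}
Let $G$ be a cochordal graph with complement $H$.
\begin{enumerate}
\item[(a)] For $k\le3$, the ideal $I(G)^{(k)}$ has componentwise linear quotients.
\item[(b)] The ideal $I(G)^{(4)}$ is componentwise linear if and only if it has componentwise linear quotients, if and only if $H$ has no induced $4$-sun.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose first that $H$ has an induced $4$-sun. The only pairs of vertices meeting all four triangles $\{z_i,y_i,y_{i+1}\}$ are $\{y_1,y_3\}$ and $\{y_2,y_4\}$, and the deletion of either pair leaves no triangle in the sun. So $z_1z_2z_3z_4(y_1y_3,\,y_2y_4)$ is a restriction of $I(G)^{(4)}_{\langle6\rangle}=L_{2,6}(H)$. It has regularity $7$, and hence $I(G)^{(4)}$ is not componentwise linear; compare \cite[Proposition 6.4]{AN}.

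Now let $k\le4$, and if $k=4$ assume that $H$ has no induced $4$-sun. Let $U\subseteq V$ be such that $V\setminus U$ is an initial segment of a perfect elimination order of $H$. Let $f_1\le\dots\le f_m$ be vertices in this segment, with repetitions allowed. We prove by induction on $|U|$ that
$$
J=(I(G)^{(k)}:x_{f_1}\cdots x_{f_m})\cap K[x_v:v\in U]
$$
has componentwise linear quotients. The case $U=V$ is the assertion of the theorem, and the case $U=\emptyset$ is trivial.

Set $R_i=N(f_i)\cap U$. These sets are cliques, and
\begin{equation}\label{eq:nested}
R_i\subseteq R_l\quad\text{whenever $i<l$ and $f_i\sim f_l$}.
\end{equation}
Let $X_i=\{l\ge i:f_l\sim f_i\}$ and $k_i=k-m+|X_i|$. Then $R_i\cup\{f_l:l\in X_i\}$ is a clique. A clique contained in $U\cup\{f_1,\dots,f_m\}$ lies either in $U$ or in one of these cliques, namely the one for which $i$ is the least index with $f_i$ in it. So (\ref{eq:symb}) gives
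\begin{equation}\label{eq:J}
J=\bigcap_{i=1}^mP_{U\setminus R_i}^{k_i}\ \cap\ \bigcap_QP_{U\setminus Q}^{k-m},
\end{equation}
where $Q$ runs over the maximal cliques of $H[U]$. Notice that $k_i\le k-i+1$, so the terms with $i>k$ can be omitted.

Suppose that $H[U]$ has a simplicial vertex $v$ such that the sets $R_i$ containing $v$ are totally ordered by inclusion. They all lie in the unique maximal clique of $H[U]$ containing $v$. So the hypothesis on the sets in Lemma \ref{Lem:slice} holds for (\ref{eq:J}). Moreover, $v$ can be appended to the initial segment, and then the slices of $J$ are covered by the inductive hypothesis. So we are done in this case.

Hence we may assume that each simplicial vertex of $H[U]$ lies in two incomparable sets $R_i$. If $U$ is not a clique, then $H[U]$ has two non-adjacent simplicial vertices. No $R_i$ contains both, so four of the $R_i$ are pairwise incomparable. If $U$ is a clique, then $J=0$ for $m<k$, and $J=\bigcap_{i=1}^kP_{U\setminus R_i}^{k_i}$ for $m\ge k$. In the latter case Lemma \ref{Lem:four}(a) applies, unless once again four of the $R_i$ are pairwise incomparable.

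It remains to treat the case where four of the $R_i$ are pairwise incomparable. By (\ref{eq:nested}), each $X_i$ contains at most one of the four corresponding indices. So $m\ge4$ and $k_i\le k-3$ for all $i$. If $k\le3$, then $J$ is the whole ring. If $k=4$, then $J=\bigcap_{i=1}^4P_{U\setminus R_i}^{k_i}$ with all $k_i\le1$. Suppose that the condition on types in Lemma \ref{Lem:four}(b) fails. Then there are $y_1,\dots,y_4\in U$ such that $R_1,\dots,R_4$ intersect $\{y_1,\dots,y_4\}$, in some order, in the four sets $\{y_i,y_{i+1}\}$. Each of these pairs is an edge of $H$, and $f_1,\dots,f_4$ are distinct and pairwise non-adjacent by (\ref{eq:nested}). So these eight vertices induce a $4$-sun, against our assumption. Thus Lemma \ref{Lem:four}(b) applies, and the induction is complete.
\end{proof}

Corollary \ref{Cor:finite} and Theorem \ref{Thm:34} prove the Main Theorem. Our last example shows that the size of the forbidden subgraphs must grow with $k$.

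\begin{Example}
\rm Let $k\ge4$, and let $H$ be the $k$-sun in which $\{y_1,\dots,y_k\}$ is a clique. The squarefree generators of $L_{2,k+2}(H)$ generate $z_1\cdots z_k$ times the edge ideal of the complement of a $k$-cycle. By Fr\"oberg's theorem, $I(G)^{(k)}$ is not componentwise linear, as was found in \cite{AN}.

On the other hand, consider a proper induced subgraph of $H$. We can apply Lemma \ref{Lem:slice} first to its vertices $z_i$, each of which lies in only one maximal clique. The maximal cliques then intersect the set of remaining vertices in the whole set, in sets with at most one element, and in the edges of a disjoint union of paths. This stays true when further vertices are removed. So there is always a vertex for which the intersections containing it form a chain, and Lemma \ref{Lem:slice} applies until no vertex is left. Hence all symbolic powers are componentwise linear for every proper induced subgraph of $G$. Thus $G$ is a member of $\mathcal F_k$ with $2k$ vertices. It also follows that no finite list characterizes the cochordal graphs all of whose symbolic powers are componentwise linear.
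\end{Example}

\begin{thebibliography}{99}

\bibitem{AN} C. Ahmed, M. R. Namiq, \textit{Regularity of symbolic powers of co-chordal edge ideals}, (2026), preprint arXiv:2608.20542.

\bibitem{BK} A. Bj\"orner, G. Kalai, \textit{An extended Euler--Poincar\'e theorem}, Acta Math. {\bf161} (1988), 279--303.

\bibitem{BP} J. R. S. Blair, B. Peyton, \textit{An introduction to chordal graphs and clique trees}, Graph Theory and Sparse Matrix Computation, 1--29, IMA Vol. Math. Appl. {\bf56}, Springer, 1993.

\bibitem{CRS} T. Chau, A. Roy, K. Saha, \textit{The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture}, (2026), preprint arXiv:2612.02034.

\bibitem{CH} H. Chen, Y. Hu, \textit{A proof of Minh's conjecture}, (2026), preprint arXiv:2611.41902.

\bibitem{Dirac} G. A. Dirac, \textit{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg {\bf25} (1961), 71--76.

\bibitem{DM} L. A. Dupont Garc\'ia, J. Mart\'inez-Bernal, \textit{Regularity formula for powers of edge ideals}, (2026), preprint arXiv:2612.04152.

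\bibitem{En} A. Engstr\"om, \textit{Complexes of directed trees and independence complexes}, Discrete Math. {\bf309} (2009), 3299--3309.

\bibitem{FMR} A. Ficarra, S. Moradi, T. R\"omer, \textit{Componentwise linear symbolic powers of edge ideals and Minh's conjecture}, (2024), arXiv:2411.11537.

\bibitem{FVT} C. A. Francisco, A. Van Tuyl, \textit{Some families of componentwise linear monomial ideals}, Nagoya Math. J. {\bf187} (2007), 115--156.

\bibitem{Fr} R. Fr\"oberg, \textit{On Stanley--Reisner rings}, Topics in algebra, Part 2 (Warsaw, 1988), 57--70, Banach Center Publ. {\bf26}, PWN, Warsaw, 1990.

\bibitem{Ga} F. Gavril, \textit{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B {\bf16} (1974), 47--56.

\bibitem{HH} J. Herzog, T. Hibi, \textit{Componentwise linear ideals}, Nagoya Math. J. {\bf153} (1999), 141--153.

\bibitem{HHZ} J. Herzog, T. Hibi, X. Zheng, \textit{Monomial ideals whose powers have a linear resolution}, Math. Scand. {\bf95} (2004), 23--32.

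\bibitem{MS} E. Miller, B. Sturmfels, \textit{Combinatorial commutative algebra}, Graduate Texts in Mathematics {\bf227}, Springer, 2005.

\bibitem{MM} F. Mohammadi, S. Moradi, \textit{Weakly polymatroidal ideals with applications to vertex cover ideals}, Osaka J. Math. {\bf47} (2010), 627--636.

\bibitem{OS} P. Orlik, L. Solomon, \textit{Combinatorics and topology of complements of hyperplanes}, Invent. Math. {\bf56} (1980), 167--189.

\end{thebibliography}
\end{document}
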